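\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\clu}{\mathcal{U}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\Mc}{M_{\mathrm{cont}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\title{EVERY FACTOR IS GENERATED BY A UNIQUE KMS STATE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every factor with separable predual is generated by the unique $\beta$-KMS state of a flow on a simple, separable, unital $C^*$-algebra. The main step is a type III analogue of the uniqueness of the trace on a finite factor. If $\vp$ is any faithful normal state on a factor of type $III_\lambda$, $0<\lambda\leq 1$, then the elements that are norm continuous for the modular flow form a simple $C^*$-algebra, and $\vp$ is its only KMS state, normal or not, at any temperature. We also determine all the factors generated by KMS states on the universal $C^*$-algebra of two commuting isometries.
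\end{abstract}

\maketitle

\noindent {\bf AMS Classification No. :} Primary 46L30; Secondary 46L36, 46L55.

\section{Introduction}

At each inverse temperature $\beta$, a flow on a $C^*$-algebra has two invariants: the simplex of $\beta$-KMS states, and the factors generated by its extreme points. The range of the first invariant is known (\cite{BEH}, \cite{ET}). The second has mostly been studied one class of examples at a time, for instance for graph algebras and for crossed products (\cite{Th}, \cite{CT}).

Semigroup $C^*$-algebras are one such class. Let $C^*(\bbn^2)$ be the universal $C^*$-algebra of a semigroup of isometries $\{v_a: a\in\bbn^2\}$, and let $C_c^*(\bbn^2)$ be the quotient in which the range projections commute. By \cite{Mu}, only the second of these is nuclear. For $\theta>0$, both carry the flow
\[
\sigma^c_t(v_a)=e^{itc(a)}v_a,\qquad c(m,n):=m+n\theta .
\]
Arjunan, Sruthymurali and Sundar (\cite{ASS}) found extremal KMS states of each of the types I, II and III on $C_c^*(\bbn^2)$, and asked which finer types are possible. Their work raises two general questions. Which factors, up to isomorphism, are generated by the KMS states of such dynamics? And which factors can be the \emph{only} equilibrium of a flow on a simple $C^*$-algebra?

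There is an obvious place to look for such a flow. Let $\vp$ be a faithful normal state on a factor $M$, put $\sigma_t:=\sigma^\vp_{-t}$, and let
\[
\Mc:=\{x\in M: t\mapsto\sigma_t(x)\text{ is norm continuous}\}.
\]
Then $\Mc$ is a weakly dense $C^*$-subalgebra of $M$, and $\vp$ is a $1$-KMS state on it. The issue is whether there are other, non-normal, KMS states. If $\vp$ is a trace there are none, by Dixmier's theorem. That theorem rests on the comparison of projections. But a modular flow on a type $III_1$ factor can be ergodic, and then it is not evident that $\Mc$ contains any non-trivial projection at all.

Our results are as follows. The factor $M$ always has separable predual, and it is not assumed to be injective.
\begin{enumerate}
\item[(1)] Suppose $M$ is of type $III_\lambda$ with $0<\lambda\leq 1$, and $\vp$ is arbitrary. Then $\Mc$ is simple, $\vp$ is its only $1$-KMS state, and it has no $\beta$-KMS state for $\beta\neq 1$ (Theorem \ref{main}). Uniqueness fails for some state on every factor of type $III_0$ (Remark \ref{failure}).
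\item[(2)] For every factor $M$ and every $\beta\neq 0$, there is a flow on a simple, separable, unital $C^*$-algebra with exactly one $\beta$-KMS state, and this state generates $M$ (Theorem \ref{allfactors}). For the factors in (1), the state can be prescribed, and no other temperature occurs.
\item[(3)] Suppose $\beta,\theta>0$. A factor is generated by a $\beta$-KMS state on $C^*(\bbn^2)$ if and only if it is infinite and has an almost periodic state with frequencies in $\beta(\bbz+\theta\bbz)$. It is then generated by two commuting isometries whose $C^*$-algebra has exactly one $\beta$-KMS state (Theorem \ref{isometries}). For irrational $\theta$, this includes all infinite injective factors and all factors of type $II_\infty$ or $III_0$.
\end{enumerate}
The isometries in (3) are not required to have commuting range projections, and they cannot have them if $M$ is not injective. So (3) is a statement about $C^*(\bbn^2)$. We do not treat the question on conformal measures posed in \cite{ASS}.

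Let us indicate the closest earlier work. Takesaki and Winnink (\cite{TW}) proved that KMS states are locally normal on many $C^*$-algebras that are built from von Neumann algebras. In the opposite direction, Braga and Exel (\cite{BE}) studied non-normal KMS states on uniform Roe algebras, where the ambient factor is of type I. For a periodic state, the uniqueness in (1) reduces to the uniqueness of the trace on the centralizer, as in \cite{OP}; the real content of (1) is the type $III_1$ case. Statement (2) is a counterpart for KMS states of the Jewett--Krieger theorem. It is known for finite factors, by Dixmier's theorem and Blackadar's passage to separable subalgebras (\cite{Bl}), and product type flows on UHF algebras give it for Araki--Woods factors. That two commuting isometries can encode very general operators goes back to Berger, Coburn and Lebow (\cite{BCL}). The point of (3) is to do this compatibly with the flow and without creating further KMS states.

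For type $III_1$ we use the recent solution of Connes' bicentralizer problem by Houdayer and Marrakchi (\cite{HM}), together with Popa's free independence theorem (\cite{Po}) in the form due to Houdayer and Isono (\cite{HI}). These results give approximations in the strong topology, which tell us nothing about a non-normal state. Our main task is to turn them into inequalities that hold in norm. We remove the region where an approximation fails by a cut-off of very small spectrum, treat that region at the next step, and add up the infinitely many steps to a single element of $\Mc$.

\section{Null sequences and free independence}

Let $\sigma$ be a flow on a unital $C^*$-algebra $A$. A state $\rho$ is $\beta$-KMS if $\rho(xy)=\rho(y\sigma_{i\beta}(x))$ for all entire elements $x,y$. Thus the $0$-KMS states are the tracial states. We say that $\rho$ \emph{generates} $M$ if $\pi_\rho(A)''\cong M$. We use the basic theory of KMS states from Sections 5.3 and 5.4 of \cite{BR} freely.

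Let $M$, $\vp$, $\sigma$ and $\Mc$ be as in the introduction, and write $\|x\|_\vp:=\vp(x^*x)^{1/2}$. For $r>0$, let $M(r)$ be the spectral subspace of $\sigma$ for the interval $[-r,r]$. It is self-adjoint and $\sigma$-weakly closed, and $M(r)M(s)\subset M(r+s)$. Every $y\in M(r)$ is entire, with $\|\sigma_z(y)\|\leq e^{r|\mathrm{Im}\, z|}\|y\|$ and $\|\sigma_t(y)-y\|\leq r|t|\|y\|$.

Fix a Schwartz function $f\geq 0$ of integral one whose Fourier transform is supported in $[-1,1]$, and set
\[
S_r(x):=\int f(t)\sigma_{t/r}(x)\,dt .
\]
The map $S_r:M\to M(r)$ is unital, positive and $\vp$-preserving. For $x\in\Mc$, we have $S_r(x)\to x$ in norm as $r\to\infty$.

If $\rho$ is a $\beta$-KMS state on $\Mc$, then
\begin{equation}\label{kms}
\rho(y^*ay)\leq e^{r|\beta|}\|y\|^2\rho(a)\qquad\text{for } y\in M(r)\text{ and } 0\leq a\in\Mc .
\end{equation}
Indeed, in the GNS representation, $y\Omega_\rho=J\sigma_{i\beta/2}(y^*)J\Omega_\rho$, and the operator $J\sigma_{i\beta/2}(y^*)J$ commutes with $a$. For $\rho=\vp$, the inequality holds for all positive $a\in M$.

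Fix a free ultrafilter $\clu$ on $\bbn$. Let $\cle$ be the $C^*$-algebra of bounded sequences $x=(x_i)$ in $M$ such that $\sup_i\|\sigma_t(x_i)-x_i\|\to 0$ as $t\to 0$. It contains $\Mc$ as constant sequences, and the bounded sequences that lie in a single $M(r)$ are dense in it. We call $x\in\cle$ \emph{null} if $\lim_\clu\|x_i\|_\vp=0$. Note that membership of $\cle$ is part of this definition.

By (\ref{kms}), the null sequences form a closed two-sided ideal $\cln$ of $\cle$, which is therefore self-adjoint. By (\ref{kms}) again, $\cle/\cln$ is a $C^*$-subalgebra of the Ocneanu ultrapower $(M^\clu,\vp^\clu)$. We write $[x]$ for the class of $x$. If $(u_i)$ represents an element of the centralizer of $\vp^\clu$, then $(S_r(u_i))$ represents the same element (\cite{AH}, Theorem 4.1 and Lemma 4.14). Hence, for every $r>0$, a (positive) contraction in this centralizer is represented by (positive) contractions in $M(r)$.

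The following lemma is our only means of passing from the ultrapower to the norm.

\begin{lmma}\label{cutoff}
Let $F\subset\cle$ be finite and let $\eps,r>0$. There is a null sequence $(w_i)$ of positive contractions in $M(r)$ such that
\[
\|x_i(1-w_i)\|\leq\|[x]\|+\eps\qquad\text{for all $x\in F$ and all $i$.}
\]
\end{lmma}
\textit{Proof.} Every $x\in\cle$ is the sum of a null sequence and a sequence of norm $\|[x]\|$. So we may assume that $F\subset\cln$. Put $a_i:=\sum_{x\in F}x_i^*x_i$, and choose $\tau>0$ such that $\|\sigma_t(a_i)-a_i\|\leq\eps^2/8$ for $|t|\leq\tau$ and all $i$. For $0<\eta\leq 1/\tau$, define
\[
h_i:=\int e^{-\eta|t|}\sigma_t(a_i)\,dt .
\]
Restricting the integral to $[-\tau,\tau]$, we get $a_i\leq 2\tau^{-1}h_i+\eps^2/8$. Moreover,
\begin{equation}\label{slow}
e^{-\eta|t|}h_i\leq\sigma_t(h_i)\leq e^{\eta|t|}h_i .
\end{equation}
Let $\kappa:=\tau\eps^2/4$ and $g(s):=s/(s+\kappa)$. Since $s(1-g(s))^2\leq\kappa/4$ for $s\geq0$, we have for $x\in F$
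\[
\|x_i(1-g(h_i))\|^2\leq\frac{\kappa}{2\tau}+\frac{\eps^2}{8}=\frac{\eps^2}{4}.
\]
The function $g$ is operator monotone and $|g(e^ts)-g(s)|\leq|t|$. So (\ref{slow}) gives $\|\sigma_t(g(h_i))-g(h_i)\|\leq\eta|t|$. Set $w_i:=S_r(g(h_i))$. Then
\[
\|w_i-g(h_i)\|\leq\frac{\eta}{r}\int|t|f(t)\,dt .
\]
If $\eta$ is small enough, it follows that $\|x_i(1-w_i)\|\leq\eps$ for all $i$. Finally, $\vp(w_i)\leq\vp(h_i)/\kappa=2\vp(a_i)/(\eta\kappa)$, which tends to $0$ along $\clu$. \hfill $\Box$

\begin{dfn}
We say that $\vp$ has property (F) if the centralizer of $\vp^\clu$ contains a unital subfactor of type $II_1$, and a unitary $u$ such that $M$ and $u^*Mu$ are free with respect to $\vp^\clu$.
\end{dfn}

We need the following known results.
\begin{enumerate}
\item[(a)] If $M$ is of type III and $M_\psi'\cap M=\bbc$ for a faithful normal state $\psi$, and if $P\subset M^\clu$ is a $\sigma^{\psi^\clu}$-invariant von Neumann subalgebra with separable predual, then there is a unitary $u\in(M_\psi)^\clu$ such that $P$ and $u^*Pu$ are free for $\psi^\clu$ (\cite{HI}, Theorem A).
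\item[(b)] Every factor of type $III_1$ has trivial bicentralizer (\cite{HM}, Theorem C). Hence it has a faithful normal state $\psi$ with $M_\psi'\cap M=\bbc$ (\cite{Ha}, Theorem 3.1).
\item[(c)] If $M$ is of type $III_1$, all faithful normal states on $M^\clu$ are unitarily conjugate (\cite{CS}; \cite{AH}, Theorem 4.20).
\item[(d)] If $M$ is of type $III_\lambda$ with $0<\lambda<1$, and $t_0:=2\pi/|\log\lambda|$, then $\sigma^\vp_{t_0}$ is inner. If it is the identity, then $M_\vp'\cap M=\bbc$ (\cite{Co73}, Theorems 3.4.1 and 4.2.6).
\end{enumerate}
The next lemma is a known consequence of these; compare \cite{HM2}.

\begin{lmma}\label{F}
The state $\vp$ has property (F) if $M$ is of type $III_1$, and also if $M$ is of type $III_\lambda$ with $0<\lambda<1$ and $\sigma^\vp_{t_0}=\mathrm{id}$.
\end{lmma}
\textit{Proof.} In the second case, $M_\vp$ is a $II_1$ factor, and we apply (d) and (a) with $P=M$. In the first case, take $\psi$ from (b) and a unitary $v\in M^\clu$ with $\vp^\clu=\psi^\clu(v\cdot v^*)$. The smallest $\sigma^{\psi^\clu}$-invariant von Neumann algebra $P$ containing $vMv^*$ is countably generated and $\sigma$-finite, so its predual is separable. If $u$ is given by (a), then $v^*uv$ and $v^*M_\psi v$ are as required. \hfill $\Box$

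Freeness enters only through the following estimate, whose proof is in the spirit of Powers (\cite{Pow}).

\begin{lmma}\label{free}
Let $u$ be as in property (F). If $w\in M$ is a positive contraction and $x\in u^*Mu$ satisfies $\vp^\clu(x)=0$, then $\|wxw\|\leq 2\|x\|\|w\|_\vp$.
\end{lmma}
\textit{Proof.} The $C^*$-algebra generated by $M$ and $u^*Mu$ acts faithfully on its GNS space for $\vp^\clu$, which is the free product Hilbert space. Let $P$ project onto the closed span of the reduced words whose first letter is in $M$. Then $PxP=0$ and $(1-P)w^2(1-P)=\vp(w^2)(1-P)$. Hence $\|w(1-P)\|=\|w\|_\vp$ and $wxw=w(1-P)xw+wPx(1-P)w$. \hfill $\Box$

\section{KMS states on $\Mc$}

Until Theorem \ref{main}, we assume that $\vp$ has property (F). We fix a non-zero positive contraction $a\in\Mc$ and put $\alpha:=\vp(a)>0$. The letter $q$ stands for either $1$ or $a$.

Our aim is to dominate the terms of a null sequence by elements $y^*ay$, with universal bounds on the norm and the spectrum of $y$. The element $y$ will be an infinite sum. We first set aside almost orthogonal ranges for its terms.

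\begin{lmma}\label{ranges}
Let $\eps_1,\eps_2,\ldots>0$. There are elements $b_n\in M(1)$ and positive contractions $r_n\in M$, $n\geq1$, such that
\begin{enumerate}
\item[(1)] $\vp(b_n^*b_n)\leq 2$ and $\vp(b_n^*ab_n)\geq\alpha/2$,
\item[(2)] $\|(1-r_n)b_n\|\leq\eps_n$, and
\item[(3)] $\|r_mqb_n\|\leq\eps_m$ for $n<m$.
\end{enumerate}
\end{lmma}
\textit{Proof.} Fix $m$. We claim that for every $j\geq 1$ there are $b^j\in M(1/2)$ and a positive contraction $r^j\in M(1/4)$ such that $\vp(r^j)<2/j$, $\|(1-r^j)b^j\|\leq\eps_m$, and $b^j$ satisfies (1) with strict inequalities.

Write $1$ as a sum of $j$ projections of mass $1/j$ in the centralizer of $\vp^\clu$. One of them, say $p$, satisfies $\vp^\clu(pap)\geq\alpha/j$. Represent $p$ by positive contractions $p_i\in M(1/4)$. The sequence $(\sqrt j(1-p_i)p_i)_i$ is null. By Lemma \ref{cutoff}, there is a null sequence of positive contractions $w_i\in M(1/4)$ with $\|\sqrt j(1-p_i)p_i(1-w_i)\|\leq\eps_m$. The sequence $(\sqrt j\,p_i(1-w_i))_i$ represents $\sqrt j\,p$. So $r^j:=p_i$ and $b^j:=\sqrt j\,p_i(1-w_i)$ will do for a suitable $i$. This proves the claim.

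We now argue by induction, changing the earlier $b_n$ slightly at each step. Suppose $b_n$ and $r_n$ have been chosen for $n<m$, with strict inequalities in (1). The sequence $(r^j)_j$ is null, hence so is $(r^jqb_n)_j$ for $n<m$. Lemma \ref{cutoff} gives a null sequence of positive contractions $w^j\in M(2^{-m})$ with $\|r^jqb_n(1-w^j)\|\leq\eps_m$ for all $j$ and $n<m$. Choose $j$ so that, for $n<m$, we have $\|b_nw^j\|_\vp\leq 2^{-m}$ and $b_n(1-w^j)$ still satisfies (1) strictly. Replace $b_n$ by $b_n(1-w^j)$, and put $b_m:=b^j$, $r_m:=r^j$. Right multiplication by a contraction preserves the instances of (2) and (3) obtained earlier.

For fixed $n$, the successive versions of $b_n$ are bounded in norm and Cauchy in $\|\cdot\|_\vp$. They lie in $M(1)$, since $\frac12+\sum_{m\geq2}2^{-m}=1$. Their strong limits satisfy (1)--(3). \hfill $\Box$

\begin{ppsn}\label{comparison}
Let $(x_i)$ be a null sequence of contractions and let $\delta>0$. For $\clu$-almost every $i$, there is $y\in M(10)$ such that $\|y\|^2\leq 3$ and
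\[
x_ix_i^*\leq\frac{8}{\vp(a)}\,y^*ay+\delta .
\]
\end{ppsn}
\textit{Proof.} Choose $0<\eps\leq 1/9$ with $80\eps\leq\alpha\delta$. Put $\eps_n:=2^{-n}\eps$ for $n\geq 0$, and take $b_n$ and $r_n$ from Lemma \ref{ranges}.

\textbf{Step 1: the pieces.} For $\clu$-almost every $i$, we construct positive contractions $w_n\in M(2^{-n})$ for $n\geq 0$, and positive contractions $c_n\in M(2^{-n})$ and contractions $u_n\in M(1)$ for $n\geq1$. With the notation $k_0:=x_i$ and
\[
z_n:=b_nu_nw_{n-1}c_n,\qquad t_n:=c_nw_{n-1}^2c_n,\qquad k_n:=w_{n-1}^2-t_n\qquad(n\geq 1),
\]
they will satisfy
\begin{enumerate}
\item[(i)] $\|z_n^*qz_n-\vp(b_n^*qb_n)t_n\|\leq\eps_n$ and $\|k_n\|_\vp\leq\eps_n$ for $n\geq 1$,
\item[(ii)] $\|(1-w_n^2)k_n\|\leq\eps_n$ for $n\geq 0$, and
\item[(iii)] $4\|b_{n+1}\|^2\|w_n\|_\vp\leq\eps_{n+1}$ for $n\geq 0$.
\end{enumerate}

Lemma \ref{cutoff}, applied to $(x_i^*)$, gives a null sequence of positive contractions $w^i\in M(1)$ with $\|(1-w^i)x_i\|\leq\eps_0/2$. Then $w_0:=w^i$ satisfies (ii), and it satisfies (iii) for $\clu$-almost every $i$. Fix such an $i$ and write $x:=x_i$.

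Suppose $w_{n-1}$ has been chosen. Represent the unitary $u$ of property (F) by contractions $u^j\in M(1)$, and consider the two elements of $\cle$ given by
\[
X_q^j:=w_{n-1}\big((u^j)^*b_n^*qb_nu^j-\vp(b_n^*qb_n)\big)w_{n-1}.
\]
We have $\|b_n^*qb_n-\vp(b_n^*qb_n)\|\leq\|b_n\|^2$. So $\|[X_q]\|\leq\eps_n/2$, by Lemma \ref{free} and (iii). By Lemma \ref{cutoff}, there are positive contractions $c^j\in M(2^{-n})$ such that $(1-c^j)_j$ is null and $\|X_q^jc^j\|\leq\eps_n$ for all $j$.

The sequence $k^j:=w_{n-1}^2-c^jw_{n-1}^2c^j$ is null and self-adjoint. By Lemma \ref{cutoff} once more, there is a null sequence of positive contractions $w^j\in M(2^{-n})$ with $\|(1-w^j)k^j\|\leq\eps_n/2$. Choose $j$ such that $\|k^j\|_\vp$ and $\|w^j\|_\vp$ are small enough for (i) and (iii). Then $u_n:=u^j$, $c_n:=c^j$ and $w_n:=w^j$ complete the induction.

\textbf{Step 2: the sum.} Put $d_0:=1$, $d_n:=(1-t_n)d_{n-1}$ and $s_n:=d_{n-1}^*t_nd_{n-1}$. As $0\leq t_n\leq 1$,
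\[
s_n\leq d_{n-1}^*d_{n-1}-d_n^*d_n\leq 2s_n .
\]
Hence $d_n^*d_n$ decreases to a positive contraction $d\in M$, and
\begin{equation}\label{telescope}
\tfrac12(1-d)\leq\sum_{n\geq1}s_n\leq 1 .
\end{equation}
Both $t_n$ and $k_n$ lie in $M(6\cdot2^{-n})$ for $n\geq1$, and $z_n\in M(4)$. So $d_n\in M(6)$, and $y_n:=z_nd_{n-1}\in M(10)$.

By (i), $\|z_n\|\leq 2$. For $n<m$, Lemma \ref{ranges} gives
\[
\|z_m^*qz_n\|\leq\|z_m\|\,\|r_mqz_n\|+\|(1-r_m)z_m\|\,\|z_n\|\leq 4\eps_m .
\]
Together with (i), this shows that for every finite set $I$ of indices, $y_I:=\sum_{n\in I}y_n$ satisfies
\begin{equation}\label{gram}
\Big\|y_I^*qy_I-\sum_{n\in I}\vp(b_n^*qb_n)s_n\Big\|\leq\sum_{m\in I}(8m-7)\eps_m .
\end{equation}
Note that $\sum_{m\geq1}(8m-7)\eps_m=9\eps$. Taking $q=1$ in (\ref{gram}) and using (\ref{telescope}), we see that $\sum_n y_n$ converges strongly to some $y\in M(10)$ with $\|y\|^2\leq 2+9\eps\leq 3$. Taking $q=a$, we get
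\begin{equation}\label{lower}
y^*ay\geq\frac{\alpha}{4}(1-d)-9\eps .
\end{equation}

\textbf{Step 3: the remainder.} We show that $\|dx\|\leq 2\eps$. Since $1-t_n=(1-w_{n-1}^2)+k_n$,
\[
d_nx-k_n\cdots k_0=(1-t_n)(d_{n-1}x-k_{n-1}\cdots k_0)+(1-w_{n-1}^2)k_{n-1}\cdots k_0 .
\]
Each $k_n$ is a contraction. By (ii) and induction, $\|d_nx-k_n\cdots k_0\|\leq 2\eps$ for all $n$. The product $k_{n-1}\cdots k_1$ is a contraction in $M(6)$, so (\ref{kms}) and (i) give $\|k_n\cdots k_1\|_\vp\leq e^3\eps_n$. Thus $k_n\cdots k_0\to 0$ strongly. For every vector $\xi$, it follows that
\[
\|d^{1/2}x\xi\|=\lim_n\|d_nx\xi\|\leq 2\eps\|\xi\|,
\]
and so $\|dx\|\leq2\eps$. Finally, by (\ref{lower}),
\begin{align*}
xx^*&\leq 2(1-d)xx^*(1-d)+2dxx^*d\\
&\leq 2(1-d)+8\eps^2\leq\frac{8}{\alpha}\,y^*ay+\frac{80\eps}{\alpha}.
\end{align*}
As $80\eps/\alpha\leq\delta$, we are done. \hfill $\Box$

We can now prove our main theorem.

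\begin{thm}\label{main}
Let $M$ be a factor of type $III_\lambda$, $0<\lambda\leq 1$, with separable predual, and let $\vp$ be any faithful normal state on $M$.
\begin{enumerate}
\item[(1)] The $C^*$-algebra $\Mc$ is simple.
\item[(2)] If $\beta\in\bbr$ and $\rho$ is a $\beta$-KMS state on $\Mc$ for $\sigma$, then $\beta=1$ and $\rho=\vp$.
\end{enumerate}
\end{thm}
\textit{Proof.} Suppose first that $\lambda<1$. By (d), $\sigma^\vp_{t_0}$ is implemented by a unitary, which necessarily lies in the center of $M_\vp$. Write it as $e^{it_0h}$ with $h$ bounded, self-adjoint and in this center. The modular group of $\vp(e^{-h}\,\cdot)$ has period $t_0$. The corresponding flow $\mathrm{Ad}(e^{ith})\circ\sigma_t$ has the same continuous elements as $\sigma$, and $\rho\mapsto\rho(e^{-\beta h}\,\cdot)/\rho(e^{-\beta h})$ is a bijection between the $\beta$-KMS states of the two flows. So, by Lemma \ref{F}, we may assume for every $\lambda$ that $\vp$ has property (F).

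(1) Suppose that the kernel of a non-zero unital representation $\pi$ of $\Mc$ contains a non-zero positive contraction $a$. By Prop. \ref{comparison}, $\lim_\clu\|\pi(x_i)\|=0$ for every null sequence $(x_i)$. This has two consequences. First, $\pi$ induces a unital $^*$-homomorphism $\widetilde\pi$ from $\cle/\cln$ to the norm ultrapower of $\pi(\Mc)$. Second, there is $\eta>0$ such that $\|\pi(x)\|\leq 1/2$ for all positive contractions $x\in M(1)$ with $\vp(x)<\eta$.

Let $p$ be a projection of mass less than $\eta$ in the centralizer of $\vp^\clu$. Then $\widetilde\pi(p)$ is a projection of norm at most $1/2$, so it is zero. But $1$ is a finite sum of such projections. This is a contradiction.

(2) We claim that no $\sigma$-invariant $\beta$-KMS state $\rho$ is disjoint from $\vp$. Suppose one is. By Kaplansky's theorem for $\pi_\vp\oplus\pi_\rho$, there are positive contractions $g_i\in\Mc$ with $\vp(g_i)\to 0$ and $\rho(g_i)\to 1$. The sequence $x_i:=S_1(g_i)$ is null. By invariance, $\rho(x_i^2)\geq\rho(x_i)^2=\rho(g_i)^2\to 1$. Prop. \ref{comparison} and (\ref{kms}) now give
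\[
1\leq 24\,e^{10|\beta|}\,\frac{\rho(a)}{\vp(a)}
\]
for every non-zero positive contraction $a\in\Mc$. This is false for $a=1-g_k$ with $k$ large, and the claim follows.

If $\Mc$ had a tracial state, it would have an invariant one, by the Markov--Kakutani theorem. That state would be disjoint from $\vp$, because $M$ is of type III. So $\beta=0$ is excluded.

Let $\beta\neq 0$. By the Krein--Milman theorem, it suffices to treat an extremal $\beta$-KMS state $\rho$. It is invariant and factorial, so by the claim it is quasi-equivalent to $\vp$. Thus $\rho$ extends to a normal $\beta$-KMS state on the factor $M$. This extension is faithful, and $\sigma^\rho_t=\sigma^\vp_{\beta t}$. By Connes' cocycle theorem, $\sigma^\vp_{(\beta-1)t}$ is inner for every $t$. As $M$ has separable predual and is not semifinite, $\beta=1$. Two faithful normal states on a factor with the same modular group coincide. Hence $\rho=\vp$. \hfill $\Box$

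\begin{rmrk}\label{failure}\rm
Type $III_0$ must be excluded. By Theorem 5.3.1 of \cite{Co73}, such a factor has the form $p(N\rtimes_\vartheta\bbz)p$. Here $N$ has a trace $\tau$ with $\tau\circ\vartheta\leq\lambda_0\tau$ for some $\lambda_0<1$, the automorphism $\vartheta$ is ergodic on the diffuse center of $N$, and $p\in N$ is a projection of trace one and full central support. Let $\vp$ be the restriction of the dual weight. The inequality for $\tau$ forces each $x\in M(r)$ to have finitely many Fourier coefficients.

Thin Rokhlin towers give non-zero central projections $z_n\in N$ with $\tau(pz_n)\leq 2^{-n}$ and $\tau(p|\vartheta^k(z_n)-z_n|)=o(\tau(pz_n))$ for every $k$. Put $p_n:=pz_n$. Then $\|[x,p_n]\|_\vp=o(\|p_n\|_\vp)$ for $x\in M(r)$. Hence $\rho:=\lim_\clu\vp(p_n\cdot p_n)/\vp(p_n)$ is a $1$-KMS state on $\Mc$. It differs from $\vp$, because $\rho(\bigvee_{n\geq k}p_n)=1$ for every $k$.
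\end{rmrk}

\section{Simple models with a unique KMS state}

We begin by making Theorem \ref{main} separable, following the method of \cite{Bl}.

\begin{ppsn}\label{separable}
Let $M$ and $\vp$ be as in Theorem \ref{main}. There is a simple, separable, unital, $\sigma$-invariant and weakly dense $C^*$-subalgebra $A\subset\Mc$ such that $\vp$ is the only $1$-KMS state on $A$, and $A$ has no $\beta$-KMS state for $\beta\neq 1$.
\end{ppsn}
\textit{Proof.} Let $\mathcal S$ be the directed set of separable, unital, invariant $C^*$-subalgebras of $\Mc$. We claim that each $B\in\mathcal S$ is contained in some $B'\in\mathcal S$ such that
\begin{enumerate}
\item[(1)] no proper closed ideal of $B'$ meets $B$ non-trivially, and
\item[(2)] if $\rho$ is a $\beta$-KMS state on $B'$, then $\beta=1$ and $\rho|_B=\vp|_B$.
\end{enumerate}
Let $(a_k)$ be dense in the positive elements of norm one in $B$. A closed ideal that meets $B$ contains some $(a_k-\frac12)_+$. As $\Mc$ is simple, we secure (1) by adjoining, for each $k$, finitely many elements that exhibit $1$ in the ideal generated by $(a_k-\frac12)_+$.

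Next, let $x\in B$ and $k\geq 1$. Some member of $\mathcal S$ containing $B$ has no $\beta$-KMS state $\rho$ with
\[
|\beta|\leq k\quad\text{and}\quad|\beta-1|+|\rho(x)-\vp(x)|\geq 1/k .
\]
Otherwise we could extend these states to $\Mc$ and take a cluster point of the pairs $(\beta,\rho)$ along $\mathcal S$, contradicting Theorem \ref{main}. We secure (2) by adjoining such an algebra for each $k$ and each $x$ in a countable dense subset of $B$. This proves the claim.

Start with a weakly dense $B_0\in\mathcal S$, and let $B_{n+1}$ be obtained from $B_n$ by the claim. The closure $A$ of $\bigcup_nB_n$ has the stated properties. \hfill $\Box$

The remaining types are handled with almost periodic states. For $\gamma\in\bbr$, let $M_\gamma:=\{x\in M:\sigma_t(x)=e^{i\gamma t}x\text{ for all }t\}$. Its elements are the \emph{eigenoperators} of frequency $\gamma$.

\begin{dfn}[\cite{Co74}]
Let $\Gamma\subset\bbr$ be a countable subgroup. The faithful normal state $\vp$ is $\Gamma$-almost periodic if the spaces $M_\gamma$, $\gamma\in\Gamma$, span a weakly dense subspace of $M$.
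\end{dfn}

Let $\vp$ be such a state on a factor $M$. Let $N:=M_0$ be its centralizer, $Z$ the center of $N$, and $T:N\to Z$ the center-valued trace. We recall the standard description of $Z$.

The bounded matrices $(x_{\gamma,\gamma'})_{\gamma,\gamma'\in\Gamma}$ with $x_{\gamma,\gamma'}\in M_{\gamma-\gamma'}$ form a von Neumann algebra having $N$ as a corner. Let $L^\infty(Y)$ be its center. Then $Z=L^\infty(X)$ for a subset $X\subset Y$. Translation of the indices gives an action of $\Gamma$ on $Y$, which is ergodic because $M$ is a factor. With the appropriate sign convention, the right support of $M_\gamma$ is $X\cap\gamma^{-1}X$, and $zx=x(z\circ\gamma)$ for $x\in M_\gamma$ and $z\in Z$.

By \cite{CFW}, the orbit relation on $X$ is, up to a null set, an increasing union of equivalence relations $R_k$ with finite classes. Let $Z_k\subset Z$ be the algebra of $R_k$-invariant functions, and put $Q_k:=Z_k'\cap M$. The algebras $Z_k$ decrease to $\bbc$. Let $p_{\gamma,k}\in Z$ be the set of points that $\gamma$ moves within their $R_k$-class. For $x\in M_\gamma$, we have $xp_{\gamma,k}\in Q_k$, and $xp_{\gamma,k}\to x$ strongly as $k\to\infty$.

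We shall discard the classes on which an average is far from its mean. This is suggested by the tower proof of the Jewett--Krieger theorem (\cite{We}).

\begin{lmma}\label{tower}
Let $p\in Z$ be a non-zero projection, $F\subset Np$ a finite set of self-adjoint elements, and $\eps>0$. For all large $k$, there are projections $z\in Z_k$ and $f\in Z$, and finitely many $v_j\in Q_k\cap M_{\gamma_j}$, such that
\begin{enumerate}
\item[(1)] $\vp(1-z)<\eps$, $f\leq pz$ and $Zf=Z_kf$,
\item[(2)] $v_j=fv_j$ and $\sum_jv_j^*v_j=pz$, and
\item[(3)] the map $\Phi(x):=T\big(\sum_je^{\gamma_j}v_jxv_j^*\big)$ on $N$ satisfies $\Phi(p)\geq f$ and
\[
\Big|\Phi(x)-\frac{\vp(x)}{\vp(p)}\Phi(p)\Big|\leq\eps\,\Phi(p)\qquad(x\in F).
\]
\end{enumerate}
\end{lmma}
\textit{Proof.} Let $E_k:N\to Z_k$ be the $\vp$-preserving expectation. By the reverse martingale theorem, $E_k(x)\to\vp(x)$ in measure for $x\in N$. So, for large $k$, there is a projection $z'\in Z_k$ with $\vp(1-z')<\eps/2$ on which
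\begin{equation}\label{martingale}
\Big|E_k(x)-\frac{\vp(x)}{\vp(p)}E_k(p)\Big|\leq\eps E_k(p)\qquad(x\in F).
\end{equation}

Let $f'\leq p$ be a transversal for the restriction of $R_k$ to $p$. The right supports of the spaces $f'M_\gamma p_{\gamma,k}\,p$ cover $p$. Hence these spaces contain a sequence $(y_j)$ such that the increasing functions $g_m:=T(\sum_{j\leq m}y_j^*y_j)$ are eventually positive at almost every point of $p$. The classes of $R_k$ are finite. So there are $m$ and a projection $z\leq z'$ in $Z_k$ with $\vp(1-z)<\eps$ and $g_m\geq 1/m$ on $pz$.

By Dixmier's theorem, some average of unitary conjugates of $\sum_{j\leq m}y_j^*y_j$ in $N$ is within $1/(2m)$ of $g_m$. Thus there is a finite family $(y_l')$ of elements $y_juz$, with $u\in N$ unitary, such that $h:=\sum_ly_l'^*y_l'$ is invertible in $Npz$. The elements $v_l:=y_l'h^{-1/2}$ and $f:=f'z$ satisfy (1) and (2).

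The map $\Phi$ is $Z_k$-linear and takes values in $Z_kf$. The KMS condition gives $\vp(\Phi(x))=\vp(xpz)$. These facts force
\[
\Phi(x)=\frac{E_k(xp)}{E_k(f)}\,f .
\]
Now (3) follows from (\ref{martingale}) and $f\leq p$. \hfill $\Box$

\begin{ppsn}\label{apmodel}
Let $\vp$ be a $\Gamma$-almost periodic state on a factor $M$. There are a non-zero projection $p\in Z$ and a separable, unital, weakly dense $C^*$-subalgebra $B\subset pMp$, generated by eigenoperators with frequencies in $\Gamma$, on which $\omega:=\vp/\vp(p)$ is the only $1$-KMS state. If $M$ is of type $III_0$, or if $\vp$ is a trace, then $B$ is simple.
\end{ppsn}
\textit{Proof.} Fix eigenoperators $x_m\in M_{\gamma_m}$ whose span is weakly dense. Start with $p_0:=1$ and $D_0:=\mathbb Q[i]$. At step $n$, apply Lemma \ref{tower} to $p_{n-1}$, a finite set $F_n$ and $\eps=4^{-n}$. We obtain $k_n>k_{n-1}$, together with $z_n$, $f_n$, $v_{n,j}$ and $\Phi_n$. Put $p_n:=p_{n-1}z_n$. Then choose a countable $^*$-algebra $D_n\subset p_nQ_{k_n}p_n$ over $\mathbb Q[i]$, spanned by eigenoperators, such that
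\begin{enumerate}
\item[(i)] $D_n$ contains $D_{n-1}z_n$, $f_n$, the $v_{n,j}$, and $p_nx_mp_{\gamma_m,k_n}p_n$ for $m\leq n$, and
\item[(ii)] for $x\in D_n\cap N$, the element $T(x)$ is a norm limit of averages of conjugates of $x$ by unitaries of $D_n\cap N$.
\end{enumerate}
Condition (ii) is reached by applying Dixmier's theorem countably often. We arrange the sets $F_n$ so that, for each $m$ and each self-adjoint $x\in D_m\cap N$, we have $xp_{n-1}\in F_n$ for all large $n$.

Let $p:=\bigwedge_np_n$, so that $\vp(p)\geq 2/3$. Since $p=p_n\prod_{l>n}z_l$ and $\prod_{l>n}z_l\in Z_{k_n}$, the projection $p$ commutes with $D_n$. Let $B$ be the closure of the increasing union of the algebras $D_np$. By (i), $B$ is weakly dense in $pMp$. The fixed point algebra $B_0:=B\cap N$ is the closure of $\bigcup_n(D_n\cap N)p$.

By (ii), for $y\in B_0$, the element $T(y)$ lies in the closed convex hull of the unitary conjugates of $y$ in $B_0$. Consequently $\Phi_n(B_0)\subset B_0$, and $\Phi_n(I\cap B_0)\subset I$ for each closed ideal $I$ of $B$. Also, $\rho\circ\Phi_n=\rho$ on $B_0$ for each $1$-KMS state $\rho$ on $B$, because $\sum_j(v_{n,j}p)^*(v_{n,j}p)=p$.

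Multiply the inequalities in Lemma \ref{tower}(3) by $\prod_{l>n}z_l$, and use that $\Phi_n$ is positive and $Z_{k_n}$-linear. We find that $\Phi_n(p)\geq f_np$, and that for every self-adjoint $y\in B_0$ and $\delta>0$,
\begin{equation}\label{uniform}
|\Phi_n(y)-\omega(y)\Phi_n(p)|\leq\delta\,\Phi_n(p)\qquad\text{for all large }n.
\end{equation}
Applying a $1$-KMS state $\rho$ to (\ref{uniform}) gives $\rho=\omega$ on $B_0$. Both states vanish on eigenoperators of non-zero frequency. So $\rho=\omega$.

Suppose now that $M$ is of type $III_0$, and let $0\neq\gamma\in\Gamma$. The fixed point set of $\gamma$ in $Y$ is $\Gamma$-invariant, hence null or conull. If it were conull, we would have $zM_\gamma z\neq 0$ for every non-zero projection $z\in Z$. Then $e^{\gamma}$ would lie in Connes' invariant $S(M)=\{0,1\}$ (\cite{Co73}, Corollary 3.2.5). So it is null. Every element of $f_nQ_{k_n}f_n$ commutes with $Z$, by Lemma \ref{tower}(1). Hence the eigenoperators in this corner have frequency zero, and $f_nD_nf_n\subset N$. This inclusion is trivial if $\vp$ is a trace.

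Let $I$ be a non-zero closed ideal of $B$. It meets the closure of some $D_mp$, in which $f_mp$ is a full projection. So $I$ contains a non-zero positive $y\in B_0$. By (\ref{uniform}), $\Phi_n(y)\geq\frac12\omega(y)f_np$ for large $n$. Thus $f_np\in I$, and $I=B$. \hfill $\Box$

\begin{thm}\label{allfactors}
Let $M$ be a factor with separable predual and let $\beta\neq 0$. There is a flow on a simple, separable, unital $C^*$-algebra which has exactly one $\beta$-KMS state, and this state generates $M$.
\end{thm}
\textit{Proof.} By rescaling time, we may take $\beta=1$. For type $III_\lambda$ with $0<\lambda\leq 1$, use Prop. \ref{separable}. A factor of type $III_0$ has $\Gamma$-almost periodic states for every countable dense $\Gamma$ (\cite{Co74}, Theorem 1.5), and it is isomorphic to each of its non-zero corners. So Prop. \ref{apmodel} applies. If $M$ is finite, apply Prop. \ref{apmodel} to the trace; here $Z=\bbc$ and $p=1$.

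In the remaining case, $M=Q\ovt B(\ell^2)$ with $Q$ a finite factor. Let $B$ be the model just obtained for $Q$, which has a unique trace and the trivial flow. On the simple $C^*$-algebra $B\otimes\bigotimes_{n\geq1}M_2(\bbc)$, consider the flow $\mathrm{id}\otimes\bigotimes_n\mathrm{Ad}\,\mathrm{diag}(1,e^{int})$. On each finite tensor product, the only $1$-KMS state is the product of the trace with the Gibbs states. So the $1$-KMS state is unique. Since $\sum_n e^{-n}<\infty$, the product of the Gibbs states generates $B(\ell^2)$. \hfill $\Box$

\section{The case of two commuting isometries}

Fix $\beta,\theta>0$. Recall that $c(m,n)=m+n\theta$, and put $\Gamma:=\beta c(\bbz^2)$. We build our isometries from a staircase in $\bbz^2$, as in the representations considered in \cite{ASS}, but with operators placed at its corners.

\begin{thm}\label{isometries}
For a factor $M$ with separable predual, the following are equivalent.
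\begin{enumerate}
\item[(1)] $M$ is generated by an extremal $\beta$-KMS state on $C^*(\bbn^2)$ for $\sigma^c$.
\item[(2)] $M$ is infinite and has a $\Gamma$-almost periodic state.
\item[(3)] Some quotient of $C^*(\bbn^2)$ by a $\sigma^c$-invariant ideal has exactly one $\beta$-KMS state, and this state generates $M$.
\end{enumerate}
\end{thm}
\textit{Proof.} A factorial KMS state is extremal, so (3) implies (1). Assume (1). The state extends to a faithful normal state on $M$, for which the words in the $v_a$ and $v_a^*$ are eigenoperators with frequencies in $\Gamma$. The range projection of $v_{(1,0)}$ has mass $e^{-\beta}<1$, so $M$ is infinite. Thus (2) holds. We now assume (2) and prove (3).

\textbf{Step 1: the generators.} Take the algebra $B$ of Prop. \ref{apmodel}, with the flow $\sigma_{t/\beta}$. It is generated by eigenoperators with frequencies in $c(\bbz^2)$, and its unique $\beta$-KMS state generates a corner of $M$.

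Fix an integer $L>\theta$, and put $d:=(L+2,-1)$. Let $\mathcal T$ be the Toeplitz algebra, with the flow for which the shift $s$ has frequency $c(d)>0$. Put $D:=B\otimes\mathcal T$. A $\beta$-KMS state $\rho$ on $D$ satisfies
\[
\rho(1\otimes s^ns^{*n})=e^{-n\beta c(d)}\to 0,\qquad\rho(b\otimes e_{m,n})=\delta_{m,n}e^{-n\beta c(d)}\rho(b\otimes e_{0,0}).
\]
So $D$ has exactly one $\beta$-KMS state $\psi$, the product state. It generates the tensor product of a corner of $M$ with $B(\ell^2)$, which is isomorphic to $M$ because $M$ is infinite. We regard $D$ as a weakly dense subalgebra of $M$.

The algebra $D$ is generated by a sequence of eigenoperators $b_i$ with frequencies $c(g_i)$, where
\[
g_i=(k_i,-l_i),\qquad l_i\geq 1,\qquad k_i\geq(L+1)l_i .
\]
Indeed, take $1\otimes s$ and, for each generator $b$ of $B$, the element $b\otimes s^n$ with $n$ sufficiently large.

\textbf{Step 2: the isometries.} Thanks to the form of the $g_i$, we can choose integers $m_n$ with $m_0=0$ and $m_{n+1}\geq m_n+L+1$, such that the points $x_n:=(m_n,-n)$, $n\geq 1$, include pairwise disjoint pairs $\{y_i,y_i+g_i\}$. Let
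\[
\overline S:=\bigcup_{n\geq 0}(x_n+\bbn^2),
\]
and let $S$ be $\overline S$ with these pairs removed. The $x_n$ are minimal in $\overline S$, so $\overline S+a\subset S$ for $0\neq a\in\bbn^2$.

We work in $\widetilde M:=M\ovt B(\ell^2(\bbz^2))$. Let $e_{g,h}$ be the matrix units, $1_E$ the diagonal projection of a set $E\subset\bbz^2$, and $u_g$ the translation by $g$. Give $\widetilde M$ the product flow for which $e_{g,h}$ has frequency $c(g-h)$. Then $u_g$ has frequency $c(g)$. Let $q_i$ be the range projection of the fixed element
\[
1\otimes e_{y_i+g_i,\,y_i+g_i}+b_i\otimes e_{y_i,\,y_i+g_i}.
\]
The four entries of $q_i$ lie in $D$. Two of them are $(1+b_i^*b_i)^{-1}$ and $b_i(1+b_i^*b_i)^{-1}$. Define
\[
p:=1_S+\sum_iq_i,\qquad p_g:=u_gpu_g^* .
\]
The projection $p$ is fixed by the flow, and $1_S\leq p\leq 1_{\overline S}$. Hence $p_a\leq p$ for $a\in\bbn^2$. So $V_a:=u_ap$ is a semigroup of isometries in $p\widetilde Mp$, and $V_a$ has frequency $c(a)$. Thus $A:=C^*(V_a:a\in\bbn^2)$ is a quotient of $C^*(\bbn^2)$ by an invariant ideal. Since $pu_{a-b}p=V_b^*V_a$, we have $A=p\mathcal Ap$, where $\mathcal A$ is the $C^*$-algebra generated by $p$ and the $u_g$.

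\textbf{Step 3: the factor.} Let $W:=\{0\}\times\bbn\subset S$. The set $\overline S+(1,-1)$ is disjoint from $W$, while $S+(1,-1)$ contains $\overline S\setminus W$. Therefore
\[
p(1-p_{(1,-1)})=1_W .
\]
So $\mathcal A$ contains $e_{0,0}=1_W-1_{W+(0,1)}$, and with it all the matrix units. From the entries of $p$ we recover the $b_i$. Hence $D\otimes\clk\subset\mathcal A$. As $p$ and the $u_g$ are multipliers of $D\otimes\clk$, the algebra $J:=p(D\otimes\clk)p$ is an ideal of $A$. In particular, $A$ is weakly dense in $p\widetilde Mp$. This factor is isomorphic to $M$, since $p$ dominates the infinite projection $1\otimes e_{0,0}$.

We have $c(x_n)\geq n$, so $\sum_{g\in\overline S}e^{-\beta c(g)}<\infty$. Thus the weight $\psi\otimes\mathrm{Tr}(e^{-\beta c}\,\cdot)$ is finite on $p$. Its normalised restriction $\omega$ to $p\widetilde Mp$ is a faithful normal $\beta$-KMS state. So $\omega|_A$ generates $M$.

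\textbf{Step 4: uniqueness.} Let $\rho$ be a $\beta$-KMS state on $A$. The contraction $pu_gp\in A$ has frequency $c(g)$, so $\rho(pp_gp)\leq e^{-\beta c(g)}$.

Let $n\geq1$. The rows of $\overline S$ at height at least $n$ lie in $S+(0,n)$. The rows at height at most $-n$ lie in $S+n(L,-1)$. Each remaining row lies in $S+(n,0)$ up to finitely many points. So there is a finite set $F_n$ with
\[
p\leq 1_{F_n}+p_{(0,n)}+p_{n(L,-1)}+p_{(n,0)} .
\]
Compressing by $p$ and applying $\rho$, we get
\[
\rho(p1_{F_n}p)\geq 1-e^{-n\beta\theta}-e^{-n\beta(L-\theta)}-e^{-n\beta}\longrightarrow 1 .
\]
Hence $\rho|_J$ has norm one, and it determines $\rho$. For $b\in D$, the KMS condition gives
\[
\rho\big(p(b\otimes e_{g,h})p\big)=e^{-\beta c(h)}\rho\big(e_{0,h}\,p\,(b\otimes e_{g,0})\big).
\]
The element on the right lies in $D\otimes e_{0,0}$, where $\rho$ is a multiple of $\psi$ by Step 1. So $\rho|_J$ is a multiple of $\omega|_J$. Both have norm one, and therefore $\rho=\omega$. \hfill $\Box$

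\begin{crlre}
Suppose $\theta>0$ is irrational and $\beta>0$. Among factors with separable predual, the extremal $\beta$-KMS states on $C^*(\bbn^2)$ generate every factor of type $I_\infty$, $II_\infty$ or $III_0$, and every injective factor of type $III_\lambda$, $0<\lambda\leq 1$.
\end{crlre}
\textit{Proof.} The group $\Gamma$ is dense. For an infinite semifinite factor $Q\ovt B(\ell^2)$ with $Q$ finite, use the product of the trace with a diagonal state whose eigenvalues are proportional to $e^{-n\beta}$. For type $III_0$, use Theorem 1.5 of \cite{Co74}. The Powers factor $R_\lambda$ is the infinite tensor product of states on $M_2(\bbc)$ with eigenvalue ratios $\lambda_n$, whenever $\sum_n|\lambda_n-\lambda|<\infty$. We may take $\log\lambda_n\in\Gamma$. The injective factor of type $III_1$ is a tensor product of two Powers factors. \hfill $\Box$

Some factors of type $III_1$ have no almost periodic state (\cite{Co74}). They are not generated by a KMS state of any flow for which the algebra is generated by eigenoperators. For them, the models of Prop. \ref{separable} cannot be replaced by semigroup $C^*$-algebras with their usual dynamics.

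Two problems remain.

\textbf{Question:}
\begin{enumerate}
\item[(1)] Which faithful normal states on a factor of type $III_0$ are the only $1$-KMS state on some unital, invariant, weakly dense $C^*$-subalgebra of $\Mc$?
\item[(2)] Which families of factors $(M^{\beta})_{\beta>0}$ arise from a single flow on a simple $C^*$-algebra that has a unique $\beta$-KMS state for every $\beta>0$?
\end{enumerate}

\end{document}
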